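\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}

\newcommand\bC{\mathbb{C}}
\newcommand\SL{\mathrm{SL}}
\newcommand\PGL{\mathrm{PGL}}
\newcommand\Defor{\mathrm{Defor}}

\begin{document}

\title[The figure eight knot by hand]{Gluing equations for $\PGL(3,\bC)$:\\ the figure eight knot by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Falbel, Guilloux, Koseleff, Rouillier and Thistlethwaite proved, using Gr\"obner bases, that the $\PGL(3,\bC)$ deformation variety of the figure eight knot complement is a connected union of three smooth irreducible surfaces. We give a short elementary proof which needs no computer.
\end{abstract}

\maketitle

\section*{Introduction}

Thurston's gluing equations \cite{Thurston} describe representations of the fundamental group of an ideally triangulated $3$-manifold into $\PGL(2,\bC)$. They were extended to $\PGL(3,\bC)$ by Bergeron, Falbel and Guilloux \cite{BFG}, and to $\PGL(n,\bC)$ by Garoufalidis, Goerner and Zickert \cite{GGZ} and by Dimofte, Gabella and Goncharov \cite{DGG}. Their solution set is called the deformation variety. For $\PGL(3,\bC)$ and the figure eight knot, the system has $24$ unknowns. Its boundary unipotent solutions are listed in \cite{BFG,FKR}, and Zickert \cite{Zickert} studies a related system in Ptolemy coordinates.

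The full system was solved by Falbel, Guilloux, Koseleff, Rouillier and Thistlethwaite \cite{FGKRT}. Their main result, Theorem \ref{main} below, says that the deformation variety is connected and has three irreducible components, all smooth surfaces. The proof is a machine computation involving elimination, resultants, saturation and prime decomposition. Heusener, Mu\~noz and Porti \cite{HMP} then determined the $\SL(3,\bC)$ character variety of the knot, using trace coordinates, the fibration over the circle and, in places, computer algebra. That is a different space, and its three components containing irreducible characters are singular.

We prove the theorem of \cite{FGKRT} by hand, starting from the defining equations. Section \ref{s:flags} recalls the coordinates. In section \ref{s:eight} we pass to an unramified double cover, on which the system becomes the four short equations \eqref{W}. The theorem is proved in section \ref{s:main}. The decomposition comes from a $2\times2$ determinant which turns out to be symmetric in four of the unknowns. Each piece is then obtained from a two-dimensional torus by extracting two square roots, and a single transversality check gives smoothness and irreducibility for all three. Section \ref{s:periph}, which the proof does not use, matches our components with those of \cite{FGKRT}.

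Two features of the argument have precedents. It is known that a symmetry of the knot exchanges the two non-geometric components \cite{FGKRT,HMP} (see also \cite{DF}), and we too exchange them by an involution. The use of discriminants to check irreducibility is suggested in \cite[\S 3.5]{FGKRT}, for the polynomials computed there.

\section{Tetrahedra of flags}\label{s:flags}

All varieties are complex and reduced. By a \emph{vertex triple} we mean a triple
\[
(z,z',z'')=\Bigl(z,\ \frac1{1-z},\ 1-\frac1z\Bigr),\qquad z\in\bC\setminus\{0,1\}.
\]
A cyclic permutation of a vertex triple is a vertex triple, and $zz'z''=-1$.

Following \cite{BFG}, a tetrahedron of flags with vertices $1,2,3,4$ has a coordinate $z_{ij}$ for each of its twelve oriented edges. The \emph{internal relations} say that
\[
(z_{12},z_{13},z_{14}),\quad (z_{21},z_{24},z_{23}),\quad (z_{34},z_{31},z_{32}),\quad (z_{43},z_{42},z_{41})
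\]
are vertex triples. There are also four face coordinates, which are monomials in the $z_{ij}$ up to sign and can be omitted. The \emph{deformation variety} of an ideal triangulation is defined by the internal relations of its tetrahedra, together with one monomial equation for each oriented edge and one for each face.

\section{The figure eight knot complement}\label{s:eight}

\subsection{Equations}

The standard triangulation of the figure eight knot complement has two tetrahedra, with coordinates $u_{ij}$ and $v_{ij}$. With the labelling of \cite[\S 3.2]{FGKRT}, its deformation variety $\Defor\subset\bC^{24}$ is defined by the internal relations, the edge equations
\begin{equation}\label{edge}
\begin{aligned}
u_{13}u_{14}u_{23}\,v_{21}v_{24}v_{31}&=1,&\qquad u_{31}u_{32}u_{41}\,v_{12}v_{13}v_{42}&=1,\\
u_{21}u_{24}u_{34}\,v_{23}v_{41}v_{43}&=1,& u_{12}u_{42}u_{43}\,v_{14}v_{32}v_{34}&=1,
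\end{aligned}
\end{equation}
and the face equations
\begin{equation}\label{face}
\begin{aligned}
u_{21}u_{31}u_{41}\,v_{21}v_{31}v_{41}&=1,&\qquad u_{12}u_{32}u_{42}\,v_{13}v_{23}v_{43}&=1,\\
u_{13}u_{23}u_{43}\,v_{12}v_{32}v_{42}&=1,& u_{14}u_{24}u_{34}\,v_{14}v_{24}v_{34}&=1.
\end{aligned}
\end{equation}

\subsection{A double cover}

For $\ell\in\bC^*$ we put, throughout the paper,
\[
c=\ell+\frac1\ell,\qquad h(t)=t+\frac1t-c,\qquad N(t)=t\,h(t)=t^2-ct+1.
\]
Note that $N(t)=(1-\ell t)(1-t/\ell)$. Let $W$ be the set of points $(\ell,A,P,Q,R,S)$ of $(\bC^*)^6$ such that
\begin{equation}\label{W}
h(P)=A\,\frac RS,\qquad h(Q)=A\,\frac SR,\qquad h(R)=\frac1A\,\frac PQ,\qquad h(S)=\frac1A\,\frac QP .
\end{equation}

\begin{prop}\label{cover}
There is an unramified algebraic double cover $\pi:W\to\Defor$, whose deck transformation changes the sign of all six coordinates.
\end{prop}

\begin{proof}
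The product of two members of a vertex triple is $-1$ divided by the third. So the edge equations \eqref{edge} read
\[
u_{23}v_{31}=u_{12}v_{23},\quad u_{41}v_{42}=u_{34}v_{14},\quad u_{34}v_{23}=u_{23}v_{42},\quad u_{12}v_{14}=u_{41}v_{31},
\]
that is,
\[
\frac{u_{23}}{v_{23}}=\frac{u_{41}}{v_{14}}=\frac{u_{12}}{v_{31}}=\frac{u_{34}}{v_{42}}.
\]
This common ratio never vanishes, so adjoining a square root $\ell$ of it defines an unramified double cover of $\Defor$. We identify this cover with $W$. Define $P,Q,R,S$ by the following table, which lists all $24$ coordinates.
\begin{equation}\label{table}
\begin{array}{c|ccc|ccc}
t&\ell t&(\ell t)'&(\ell t)''&t/\ell&(t/\ell)'&(t/\ell)''\\ \hline
P&u_{23}&u_{21}&u_{24}&v_{23}&v_{21}&v_{24}\\
Q&u_{41}&u_{43}&u_{42}&v_{14}&v_{12}&v_{13}\\
R&u_{12}&u_{13}&u_{14}&v_{31}&v_{32}&v_{34}\\
S&u_{34}&u_{31}&u_{32}&v_{42}&v_{41}&v_{43}
\end{array}
\end{equation}
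The table solves the internal relations and the edge equations. The only constraints are that $\ell,P,Q,R,S$ be nonzero and that $N$ vanish at none of $P,Q,R,S$. Since
\[
(\ell t)'\,(t/\ell)'=\frac1{N(t)},\qquad (\ell t)''\,(t/\ell)''=\frac{N(t)}{t^2},
\]
the face equations \eqref{face} become, in the same order,
\begin{align*}
h(P)h(S)&=\frac{QR}{PS},& h(Q)h(S)&=\frac{QS}{PR},\\
h(Q)h(R)&=\frac{PS}{QR},& h(P)h(R)&=\frac{PR}{QS}.
\end{align*}
These imply the constraint on $N$, and on setting $A=h(P)S/R$ they are equivalent to \eqref{W}. Replacing $\ell$ by $-\ell$ changes the signs of $P,Q,R,S$ and $c$, hence also that of $A$.
\end{proof}

\subsection{Symmetries}

As $h(1/t)=h(t)$, the variety $W$ is preserved by the two commuting involutions which fix $\ell$ and $A$ and are given by
\[
\sigma(P,Q,R,S)=\Bigl(\frac1P,\frac1Q,\frac1S,\frac1R\Bigr),\qquad \tau(P,Q,R,S)=(Q,P,S,R).
\]

\section{The three components of the deformation variety}\label{s:main}

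\begin{theorem}[\cite{FGKRT}]\label{main}
The deformation variety $\Defor$ of the standard triangulation of the figure eight knot complement is connected. It is the union of three distinct smooth irreducible affine varieties $D_1,D_2,D_3$ of dimension $2$.
\end{theorem}

We first define the preimages of the $D_i$ in $W$. Let $Z\subset W$ be the subset where $A^2PQ=RS$. Put $k=AP/S$ and
\begin{align*}
W_1&=\{w\in W:\ P=Q,\ R=S\},\\
W_2&=\{w\in Z:\ P+R+k=c=Q+S+1/k\},\\
W_3&=\sigma(W_2).
\end{align*}
Explicitly, $W_3$ is the subset of $W$ where
\begin{equation}\label{W3}
A^2RS=PQ,\qquad \frac1P+\frac1S+\frac{AR}{P}=c=\frac1Q+\frac1R+\frac{P}{AR}.
\end{equation}
We shall prove that:
\begin{itemize}
\item[(a)] $W=W_1\cup W_2\cup W_3$;
\item[(b)] each $W_i$ is a smooth irreducible surface;
\item[(c)] the $W_i$ are distinct and have a common point.
\end{itemize}
These properties imply the theorem. Indeed, $\pi$ is finite, so $D_i=\pi(W_i)$ is an irreducible closed surface in $\bC^{24}$, and the three $D_i$ cover $\Defor$. The equations of $W_i$ are preserved by the deck transformation, so $W_i=\pi^{-1}(D_i)$. Hence the $D_i$ are distinct, and they are smooth because $\pi$ is a local analytic isomorphism. Being irreducible they are connected, and so is their union since they have a common point.

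\subsection{Splitting}

\begin{lem}\label{split}
We have $W=W_1\cup Z\cup\sigma(Z)$.
\end{lem}

\begin{proof}
We use the identities
\begin{equation}\label{diff}
h(x)-h(y)=\frac{x-y}{xy}\,(xy-1),\qquad \frac xy-\frac yx=\frac{x-y}{xy}\,(x+y).
\end{equation}
Put $X=(P-Q)/(PQ)$ and $Y=A(R-S)/(RS)$. Subtracting the second equation of \eqref{W} from the first, and the fourth from the third, we get
\[
(PQ-1)\,X=(R+S)\,Y,\qquad (P+Q)\,X=(RS-1)\,Y.
\]
At a point outside $W_1$ we have $(X,Y)\neq(0,0)$, so the determinant
\[
(PQ-1)(RS-1)-(P+Q)(R+S)
\]
vanishes. This determinant equals
\[
1-(PQ+PR+PS+QR+QS+RS)+PQRS,
\]
which is symmetric in $P,Q,R,S$. We may therefore exchange $Q$ and $R$:
\[
(PR-1)(QS-1)=(P+R)(Q+S).
\]
Multiplying by $(P-R)(Q-S)/(PQRS)$ and using \eqref{diff} again gives
\[
\bigl(h(P)-h(R)\bigr)\bigl(h(Q)-h(S)\bigr)=\Bigl(\frac PR-\frac RP\Bigr)\Bigl(\frac QS-\frac SQ\Bigr).
\]
Substitute \eqref{W} on the left and expand. Both sides contain the terms $-\frac{PS}{QR}-\frac{QR}{PS}$, and what remains is
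\[
A^2+\frac1{A^2}=\frac{PQ}{RS}+\frac{RS}{PQ}.
\]
Thus $A^2PQ=RS$ or $A^2RS=PQ$, and the point lies in $Z$ or in $\sigma(Z)$.
\end{proof}

On $Z$ we have $k=AP/S=R/(AQ)$. Take $k$ as a coordinate in place of $A$, and multiply the equations \eqref{W} by $P,Q,R,S$ respectively. Then $Z$ is defined in $(\bC^*)^6$ by
\begin{equation}\label{Z}
\begin{gathered}
N(P)=kR,\quad N(R)=kP,\qquad N(Q)=S/k,\quad N(S)=Q/k,\\
PR=k^2QS.
\end{gathered}
\end{equation}
The first line consists of two systems of the form
\begin{equation}\label{pair}
N(x)=\kappa y,\qquad N(y)=\kappa x,
\end{equation}
about which we need two remarks.
\begin{itemize}
\item[(i)] \emph{The system \eqref{pair} implies $x=y$ or $x+y+\kappa=c$.} Indeed, the difference of the two equations is $(x-y)(x+y+\kappa-c)=0$.
\item[(ii)] \emph{If $x+y+\kappa=c$, then \eqref{pair} is equivalent to $xy=N(\kappa)$.} Indeed, $N(x)-\kappa y$, $N(y)-\kappa x$ and $N(\kappa)-xy$ are then all equal to $1-xy-\kappa x-\kappa y$.
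\end{itemize}

\begin{lem}\label{rest}
We have $Z\subset W_1\cup W_2\cup W_3$.
\end{lem}

\begin{proof}
Let $w\in Z\setminus W_2$. The involution $\tau$ preserves $Z$ and changes $k$ into $1/k$ there, so it exchanges the two equations defining $W_2$. It preserves $W_1$ and commutes with $\sigma$, hence preserves each $W_i$. We may thus assume $P+R+k\ne c$. Then $P=R$ by (i).

Suppose $Q=S$. Then $A^2=1$, and the first two equations of \eqref{W} give $N(1/P)=A/Q$ and $N(1/Q)=A/P$. By (i), either $P=Q$, and $w\in W_1$, or $1/P+1/Q+A=c$, and $w$ satisfies \eqref{W3}.

Suppose $Q\neq S$. By (i) and (ii), $Q+S+1/k=c$ and $QS=N(1/k)$, so $P^2=k^2QS=N(k)$. Hence
\[
0=\bigl(N(P)-kP\bigr)+\bigl(P^2-N(k)\bigr)=(P-k)(2P+k-c).
\]
The last factor is nonzero by assumption, so $P=R=k$. Now $N(k)=k^2$ gives $c=1/k$, whence $Q+S=0$ and $QS=1$. Also $A=kS/P=S$. In summary, $1/P=1/R=c$, $A=S=-Q$ and $A^2=-1$, so $w$ satisfies \eqref{W3}.
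\end{proof}

Since $\sigma$ preserves $W_1$ and exchanges $W_2$ and $W_3$, Lemmas \ref{split} and \ref{rest} prove (a).

\subsection{A common model for the components}

For $\gamma\in\{1,-3\}$, consider on the torus $(\bC^*)^2$ with coordinates $(\ell,\kappa)$ the two functions
\[
f_\pm=c^2+2c\,\kappa^{\pm1}+\gamma\,\kappa^{\pm2}-4,
\]
and set
\[
\Sigma_\gamma=\{(\ell,\kappa,\xi_+,\xi_-)\in(\bC^*)^2\times\bC^2:\ \xi_+^2=f_+,\ \xi_-^2=f_-\}.
\]

On $W_1$ the equations \eqref{W} reduce to
\[
P^2-(c+A)P+1=0,\qquad R^2-(c+1/A)R+1=0.
\]
So $\kappa=A$, $\xi_+=2P-c-A$, $\xi_-=2R-c-1/A$ define an isomorphism $W_1\simeq\Sigma_1$.

By \eqref{Z} and (ii), $W_2$ is defined in $(\bC^*)^6$ by
\begin{equation}\label{W2}
P+R=c-k,\quad PR=N(k),\qquad Q+S=c-1/k,\quad QS=N(1/k).
\end{equation}
The equation $PR=k^2QS$ follows from these, because $N(k)=k^2N(1/k)$. Now $(c-k)^2-4N(k)=c^2+2ck-3k^2-4$. So $\kappa=k$, $\xi_+=P-R$, $\xi_-=Q-S$ define an isomorphism from $W_2$ onto the nonempty open subset $N(\kappa)\ne0$ of $\Sigma_{-3}$.

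As $W_3\simeq W_2$, property (b) follows once we know that $\Sigma_1$ and $\Sigma_{-3}$ are smooth irreducible surfaces.

\subsection{Smoothness and irreducibility}

Let $C_\pm\subset(\bC^*)^2$ be the curve $f_\pm=0$. It is nonempty, since $f_\pm$ is not a monomial in $\ell,\kappa$.

\begin{lem}\label{transverse}
The differential $df_\pm$ does not vanish on $C_\pm$, and $df_+$, $df_-$ are independent at every point of $C_+\cap C_-$.
\end{lem}

\begin{proof}
Wherever $c^2\neq4$ we may use $(c,\kappa)$ as local coordinates. We have
\[
\partial_cf_+=2(c+\kappa),\qquad \partial_\kappa f_+=2(c+\gamma\kappa).
\]
If $f_+=\partial_\kappa f_+=0$, then $c=-\gamma\kappa$ and $\gamma(\gamma-1)\kappa^2=4$. This forces $\gamma=-3$ and $c^2=3$, and then $\partial_cf_+=8\kappa\ne0$. So $df_+\neq0$ on $C_+$. The substitution $\kappa\mapsto1/\kappa$ gives the same for $f_-$.

Consider a point of $C_+\cap C_-$ with $\kappa^2\neq1$. We can write
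\[
f_\pm=g_0+\kappa^{\pm1}g_1,\qquad g_0=c^2-4-\gamma,\qquad g_1=2c+\gamma(\kappa+1/\kappa).
\]
Near the point, $(f_+,f_-)$ and $(g_0,g_1)$ differ by an invertible matrix. So $g_0=g_1=0$ at the point, and it suffices to see that $dg_0$ and $dg_1$ are independent there. We have $c^2=4+\gamma\in\{5,1\}$, and the Jacobian of $(g_0,g_1)$ in $(c,\kappa)$ is $2c\gamma(1-\kappa^{-2})\ne0$.

Consider finally a point of $C_+\cap C_-$ with $\kappa^2=1$. There $\partial_cf_-=\partial_cf_+$ and $\partial_\kappa f_-=-\partial_\kappa f_+$, so the Jacobian of $(f_+,f_-)$ in $(c,\kappa)$ is $-8(c\kappa+1)(c\kappa+\gamma)$. The equation $f_+=0$ reads $(c\kappa+1)^2=5-\gamma$. Thus $c\kappa\in\{1,-3\}$ if $\gamma=1$, and $c\kappa=-1\pm2\sqrt2$ if $\gamma=-3$. In each case $c^2\ne4$ and the Jacobian is nonzero.
\end{proof}

\begin{prop}
For $\gamma\in\{1,-3\}$, the variety $\Sigma_\gamma$ is a smooth irreducible surface.
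\end{prop}

\begin{proof}
At a point of $\Sigma_\gamma$, a linear relation between the two differentials $2\xi_\pm\,d\xi_\pm-df_\pm$ can only involve those for which $\xi_\pm=0$, that is $f_\pm=0$. By Lemma \ref{transverse} the relation is trivial. So $\Sigma_\gamma$ is smooth of pure dimension $2$.

The projection $\Sigma_\gamma\to(\bC^*)^2$ is finite, and over the connected set $(\bC^*)^2\setminus(C_+\cup C_-)$ it is a four-sheeted covering. By Lemma \ref{transverse}, $C_+$ has points outside $C_-$, and a small loop around $C_+$ at such a point changes the sign of $\xi_+$ and preserves $\xi_-$. Likewise a loop around $C_-$ changes only the sign of $\xi_-$. The covering is therefore connected. It is dense in $\Sigma_\gamma$, as its complement has dimension $1$. So $\Sigma_\gamma$ is smooth and connected, hence irreducible.
\end{proof}

This proves (b).

\subsection{Two points}

Every value of $c$ is attained by some $\ell\in\bC^*$. A point with
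\[
c=2\sqrt2-1,\qquad A=1,\qquad P=Q=R=S=\sqrt2-1
\]
satisfies \eqref{W}, has $k=1$, and lies in $W_1\cap W_2$. It is not in $W_3$, because $2/P+1=2\sqrt2+3\ne c$. So $W_3$ differs from $W_1$ and from $W_2$. Applying $\sigma$ to $W_3\neq W_1$ gives $W_2\ne W_1$.

A point with
\[
c=1,\qquad A=-1,\qquad P=Q=i,\qquad R=S=-i
\]
also satisfies \eqref{W}, has $k=1$, and lies in $W_1\cap W_2$. It satisfies \eqref{W3} as well. This proves (c) and completes the proof of Theorem \ref{main}. \qed

\section{Peripheral eigenvalues}\label{s:periph}

We check that our numbering of the components is that of \cite{FGKRT}. The complete hyperbolic structure has all $24$ coordinates equal to $e^{i\pi/3}$. It corresponds to $\ell=1$, $A=-1$ and $P=Q=R=S=e^{i\pi/3}$, so $D_1$ is the geometric component.

The other two components are distinguished by the eigenvalues of the peripheral holonomy. In \cite[\S 4]{FGKRT} these are recorded by the monomials
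\begin{align*}
L&=\frac{u_{12}u_{21}}{u_{34}v_{24}},& M&=\frac{u_{13}u_{31}v_{14}v_{23}}{u_{24}u_{42}v_{31}v_{42}},\\
L^*&=\frac{v_{42}}{u_{34}},& M^*&=\frac{u_{13}u_{31}v_{13}v_{24}}{u_{24}u_{42}v_{32}v_{41}},
\end{align*}
and the following relations are obtained by elimination. They too can be derived by hand.

\begin{prop}[\cite{FGKRT}]
On $D_2$ we have $M=L^3$ and $M^*=(L^*)^3$. On $D_3$ we have $M=L^{-3}$ and $M^*=(L^*)^{-3}$.
\end{prop}

\begin{proof}
Put $F(x)=(1-xP)(1-xQ)(1-xR)(1-xS)$. From \eqref{table}, \eqref{W} and the identity $(1-\ell P)(1-\ell/P)=-\ell\,h(P)$ we get
\[
L=-\frac1{\ell A},\qquad L^*=\frac1{\ell^2},\qquad M=\frac{\ell^2P^2Q^2}{RS\,F(\ell)},\qquad M^*=\frac{\ell^4F(1/\ell)}{F(\ell)}.
\]
Let $x=\ell^{\pm1}$, so that $1+x^2=cx$. On $W_2$, the equations \eqref{W2} give $(1-xP)(1-xR)=x^2k(k-x)$, and similarly for $Q,S,1/k$. Therefore $F(x)=-x^5h(k)$. As $h(k)=PR/k=RS/A$ and $PQ=RS/A^2$, we find $M=-(\ell A)^{-3}$ and $M^*=\ell^{-6}$.

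The involution $\sigma$ fixes $L$ and $L^*$ and changes $F(x)$ into $x^4F(1/x)/(PQRS)$. By \eqref{W},
\[
F(\ell)F(1/\ell)=N(P)N(Q)N(R)N(S)=PQRS.
\]
So $\sigma$ inverts $M$ and $M^*$, which gives the statement for $D_3$.
\end{proof}

\end{document}
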